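\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\F}{\mathbb{F}}

\title{Classification of strong $(3 \bmod 5)$-arcs in $\PG(v-1,5)$ for $v\ge 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 51E22; Secondary: 51E21, 94B05, 11T06.}
\keywords{Projective geometries, quasi-divisible arcs, $(t\bmod q)$-arcs, lifted arcs, quadrics, value sets of polynomials.}

\begin{document}

\begin{abstract}
Strong $(t\bmod q)$-arcs are a tool for proving that linear codes are extendable. We classify, without a computer, the non-lifted strong $(3\bmod 5)$-arcs in $\PG(v-1,5)$ for every $v\ge 6$. There are exactly ten in each dimension, eight of them new, and the classification does not extend to $v=5$. In $\PG(3,5)$ our construction yields seven arcs, of cardinalities $268$ and $293$, that are missing from the computer classification of Kurz, Landjev, and Rousseva. For every prime $p\ge 5$ we also determine for which $t$ there are non-lifted strong $(t\bmod p)$-arcs in arbitrarily large dimension.
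\end{abstract}

\maketitle

\section{Introduction}
A linear $[n,k,d]_q$-code is \emph{extendable} if it arises from an $[n+1,k,d+1]_q$-code by puncturing. Many non-existence proofs for codes meeting the Griesmer bound use the fact that a code is extendable when its weights lie in few residue classes modulo $q$. Theorems of this kind are due to Hill and Lizak \cite{HL} and to Maruta \cite{Mar}. Landjev, Rousseva, and Storme \cite{LRS} attach a \emph{strong $(t\bmod q)$-arc} to such a code, and show that the code is extendable if the support of this arc contains a hyperplane. Every such arc can be \emph{lifted} to the next dimension, so the classification problem concerns the non-lifted arcs.

For odd $q$ and $t\le 2$ all strong $(t\bmod q)$-arcs in $\PG(v-1,q)$, $v\ge4$, are lifted \cite{LR}. The next case is $t=3$, $q=5$. The main theorem of Kurz, Landjev, and Rousseva \cite[Theorem 5.3]{KLR}, obtained by computer, states that $\PG(3,5)$ contains exactly three such arcs that are not lifted and have no plane in their support. Their cardinalities are $128$, $143$, and $168$. The same paper conjectures that all strong $(3\bmod 5)$-arcs are lifted for $v\ge5$. Kurz, Landjev, Pavese, and Rousseva \cite{KLPR} refuted this by constructing, from quadrics, two non-lifted strong $(\frac{q+1}{2}\bmod q)$-arcs in every dimension. To our recollection, Landjev and Rousseva have suggested in conference talks that these are the only non-lifted examples for $q=5$ and $v\ge5$ without a hyperplane in their support. We know of no published classification for any $v\ge 5$.

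We give the complete classification for all $v\ge 6$, with no assumption on the support. Every non-lifted strong $(3\bmod 5)$-arc is then of the form
$$
  \cK\equiv 3-2Q^2-3\ell^4 \pmod 5
$$
with a quadratic form $Q$ and a linear form $\ell$, and there are exactly ten isomorphism types (Theorem~\ref{thm_main}). The two types with $\ell=0$ are those of \cite{KLPR}. The statement is false for $v=5$. For $v=4$ the formula gives seven counterexamples to the main theorem of \cite{KLR} (Theorem~\ref{thm_missing}). We do not obtain complete lists for $v\in\{4,5\}$, and we use none of the computations of \cite{KLR}. Finally, for a prime $p\ge5$, non-lifted strong $(t\bmod p)$-arcs exist in arbitrarily large dimension if and only if $t\ge4$ or $(t,p)=(3,5)$ (Corollary~\ref{cor_threshold}).

We treat the arcs as forms of degree $p-1$ with few values. Polynomials that omit values are known to have bounded rank, by the work of Green and Tao \cite{GT} and Karam \cite{Kar}. Those results do not give the exact dimension, and our proofs are independent of them.

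Section~\ref{sec_prelim} translates arcs into forms. Section~\ref{sec_constr} contains the new constructions and a criterion for recognizing them. The arcs in $\PG(3,5)$ are described in Section~\ref{sec_solid}, the classification is proved in Section~\ref{sec_main}, and larger primes are treated in Section~\ref{sec_primes}.

\section{Preliminaries}
\label{sec_prelim}
Throughout, $p\ge5$ is a prime, $h=(p-1)/2$, and $V=\F_p^v$. Dimensions are algebraic, so points, lines, and planes of $\PG(v-1,p)$ are $1$-, $2$-, and $3$-spaces. We often represent a point by a non-zero vector.

Let $1\le t\le p-1$. A \emph{strong $(t\bmod p)$-arc} is a map $\cK$ from the points to $\{0,\dots,t\}$ whose sum $\cK(L)$ over every line $L$ is congruent to $t$ modulo $p$. Its \emph{cardinality} $\#\cK$ is the sum over all points. An \emph{$i$-point} is a point with $\cK(P)=i$, and $\lambda_i$ is the number of $i$-points. The \emph{support} is the complement of the set of $0$-points. The arc is \emph{lifted} if there is a $t$-point $P$ such that $\cK$ is constant on $L\setminus\{P\}$ for every line $L$ through $P$.

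We use the following standard facts about polynomials on $\F_p^n$.
\begin{itemize}
\item[(P1)] A polynomial of degree at most $p-1$ is determined by its values. If it vanishes on an affine hyperplane, it is divisible by the equation of that hyperplane.
\item[(P2)] The values of a polynomial of degree less than $n(p-1)$ sum to zero. Non-constant forms whose degrees sum to less than $n$ have a common non-trivial zero (Chevalley).
\item[(P3)] A polynomial of degree $1$, or of degree $2$ with quadratic part of rank at least $2$, takes every value.
\end{itemize}
For $\deg f\le p-1$ let $\partial_wf$ be the derivative in direction $w$, and put
$$
  N(f)=\{w\,:\,\partial_wf=0\}=\{w\,:\,f(x+w)=f(x)\text{ for all }x\}.
$$
The codimension of this subspace is the number of linear forms on which $f$ depends.

\begin{Lemma}
\label{lem_forms}
The relation $\cK\equiv t-F\pmod p$ is a bijection between the strong $(t\bmod p)$-arcs and the forms $F$ of degree $p-1$ on $V$ with values in $\{0,\dots,t\}$. The arc is lifted if and only if $N(F)\ne0$.
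\end{Lemma}
\begin{proof}
A line has $p+1$ points, so $t-\cK$ sums to zero modulo $p$ on every line. By \cite[Theorem 7]{LR}, the $\F_p$-valued functions with this property are spanned by the characteristic functions of the complements of hyperplanes. These are the powers $\ell^{p-1}$ of linear forms. Conversely, every form of degree $p-1$ sums to zero on each line by (P2). Since $F(0)=0$, the last statement is the definition of a lifted arc.
\end{proof}

We call a form of degree $p-1$ \emph{admissible} if its values lie in $\{0,1,2,3\}$.

The degree bound in the next lemma is a case of a theorem of Somlai \cite{Som}. For large $p$, the description of equality is a case of \cite{KMNS}. We need all $p\ge5$, and give a proof by R\'edei's method of lacunary polynomials \cite{Red}.

\begin{Lemma}
\label{lem_univariate}
Let $f\in\F_p[Z]$ have degree $d$ with $1\le d\le h$, and values in $\{0,1,2,3\}$. Then $d=h$ and $f=\kappa(Z+e)^h+c$. Here either $\kappa=\pm1$ and $c\in\{1,2\}$, or $p=5$, $\kappa=\pm2$, and $c\in\{0,3\}$.
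\end{Lemma}
\begin{proof}
By (P2) the integer sum of the values is $p$ or $2p$. Passing to $3-f$ if necessary, we assume that it is $p$. Put $\Phi=\prod_{a}(Z-a)^{f(a)}$. The power sums $\sum_af(a)a^k$ vanish for $k<p-1-d$, but not for $k=p-1-d$. By Newton's identities, $\Phi=Z^p-Z+u$ with $\deg u=d+1$. Every root of $\Phi$ is a root of $u$, and $\Phi'=u'-1$. Hence $\Phi$ divides $u(u'-1)$, which has degree $2d+1$. So $d=h$ and
$$
  Z^p-Z+u=\gamma\, u(u'-1)\quad\text{for some }\gamma\ne0.
$$
Translate $Z$ so that $u$ has no term of degree $h$. If the second highest term of $u$ had degree $j\ge2$, then only the right-hand side would have a term of degree $h+j$. Thus $u=\alpha Z^{h+1}+\beta Z+\beta_0$, and the coefficient of $Z^h$ gives $\beta_0=0$. Since $f(a)\neq0$ implies $u(a)=0$, the polynomial $f$ vanishes on all non-zero squares or on all non-squares. So it is a multiple of $Z^h\pm1$. The original polynomial therefore has the stated shape, and $\{c,c\pm\kappa\}\subseteq\{0,1,2,3\}$ gives the list.
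\end{proof}

\begin{Lemma}
\label{lem_twovalued}
A polynomial $f$ of degree at most $p-1$ on $\F_p^n$ with at most two values depends on at most one linear form. If $\deg f\le p-2$, then $f$ is constant.
\end{Lemma}
\begin{proof}
We may take the values to be $0$ and $1$. For $y\ne0$, the sum $\sum_\lambda f(x+\lambda y)$ is minus the coefficient of $\lambda^{p-1}$, so it does not depend on $x$. If it is zero, as is always the case for $\deg f\le p-2$, then $y\in N(f)$. Otherwise every affine line in direction $y$ contains the same number $k(y)\in\{1,\dots,p-1\}$ of ones.

Suppose that a $2$-space meets $N(f)$ trivially. It contains $pk(y)$ ones for each of its directions $y$, so $k(y)=k$ is constant on it. Counting along the affine lines through a fixed one gives $pk=1+(p+1)(k-1)$, that is, $k=p$. This is a contradiction.
\end{proof}

For an admissible form $F$ and a point $P$ write $F(x+\lambda P)=\sum_j g_j(x)\lambda^j$, so that $g_j$ is a form of degree $p-1-j$. The \emph{degree} $d(P)$ is the largest $j$ with $g_j\neq0$, and we call this $g_j$ the \emph{leading form} of $P$. It is invariant under translation by $P$. By Lemma~\ref{lem_univariate}, either $P\in N(F)$ or $d(P)\ge h$.

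\section{Constructions and characterizations for $(t\bmod p)$-arcs}
\label{sec_constr}
For a quadratic form $Q$ and a linear form $\ell$ over $\F_5$, possibly zero, put
$$
  F_{Q,\ell}=2Q^2+3\ell^4=2(Q-\ell^2)(Q+\ell^2).
$$
We call these forms, and the arcs $\cK_{Q,\ell}\equiv3-F_{Q,\ell}$, \emph{standard}. The multiplicities of $\cK_{Q,\ell}$ are as follows.
\begin{equation}
\label{eq_values}
\begin{array}{c|ccc}
 & Q=0 & Q=\pm1 & Q=\pm2\\ \hline
\ell=0 & 3&1&0\\
\ell\neq0 & 0&3&2
\end{array}
\end{equation}
The arcs $\cK_{Q,0}$ are those of \cite{KLPR}. We write $\rad Q$ for the radical of $Q$.

\begin{Theorem}
\label{thm_standard}
Let $v\ge4$. Every $\cK_{Q,\ell}$ is a strong $(3\bmod5)$-arc. It is non-lifted if and only if $\rad Q\cap\ker\ell=0$. The non-lifted ones form exactly ten isomorphism types. For $v\ge6$ none of these has a hyperplane in its support.
\end{Theorem}
\begin{proof}
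The first claim follows from \eqref{eq_values} and Lemma~\ref{lem_forms}. Put $F=F_{Q,\ell}$. Clearly $\rad Q\cap\ker\ell\subseteq N(F)$. Assume from now on that this intersection is trivial. Then $Q$ and $Q\pm\ell^2$ have rank at least $v-1\ge3$, so they are irreducible. If $\partial_wF=4Q\,\partial_wQ+2\ell(w)\ell^3$ vanishes, then $\ell(w)=0$ and $\partial_wQ=0$, so $w=0$.

Suppose that $F=F_{Q',\ell'}$. After replacing $\ell'$ by $2\ell'$ if necessary, unique factorization gives $Q'-\ell'^2=c(Q-\ell^2)$ and $Q'+\ell'^2=c^{-1}(Q+\ell^2)$. Hence $(c^{-1}-c)Q$ has rank at most $2$, and $c=\pm1$. So $F$ determines $\pm Q$ and $\ker\ell$, and conversely. Since $Q(2x)=-Q(x)$, the isomorphism types correspond to the orbits of $\mathrm{GL}(V)$ on the pairs $(Q,\ker\ell)$.

There are two classes of non-degenerate forms $Q$. For each of them either $\ell=0$, or the pole of $\ker\ell$ lies in one of the three orbits on points given by Witt's theorem. This yields eight types. If $Q$ is degenerate, then $V=\rad Q\oplus\ker\ell$ and $Q$ is non-degenerate on $\ker\ell$. This yields two more.

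Finally, a hyperplane meets $\ker\ell$ in a subspace $T$ of codimension at most $2$. The radical of $Q|_T$ embeds into $(V/T)^*$, so $Q|_T$ has rank at least $v-4$. For $v\ge6$ it takes the value $2$, which gives a $0$-point.
\end{proof}

\begin{Proposition}
\label{prop_five}
Let $Q=x_1x_2+x_3x_4+x_5^2$. The form $F=Q^h+x_1^{p-1}+x_3^{p-1}$ defines a non-lifted strong $(3\bmod p)$-arc in $\PG(4,p)$. For $p=5$ it is not standard.
\end{Proposition}
\begin{proof}
For $x_1=x_3=0$ we have $F=x_5^{p-1}\in\{0,1\}$. Elsewhere $F\in\{0,\pm1\}+\{1,2\}$. If $\partial_wF=0$, then $Q$ divides $w_1x_1^{p-2}+w_3x_3^{p-2}$. So this form vanishes, $\partial_wQ=0$, and $w=0$.

For $p=5$, regard $F$ as a quadratic polynomial in $x_2$. It is primitive, and its discriminant $-4x_1^2(x_1^4+x_3^4)$ is not a square. Thus $F$ is irreducible, whereas standard forms are reducible.
\end{proof}

\begin{Proposition}
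\label{prop_four}
For $4\le t\le p-1$ and $v\ge2$ there is a non-lifted strong $(t\bmod p)$-arc in $\PG(v-1,p)$.
\end{Proposition}
\begin{proof}
Take a non-degenerate quadratic form $Q$ in $x_1,\dots,x_{v-1}$ and put
$$
  F=Q^h-(Q+x_0^2)^h+2x_0^{p-1}.
$$
This form vanishes for $x_0=0$, and has values in $\{0,\dots,4\}$ elsewhere. Modulo $x_0^3$ we have $\partial_wF\equiv-2hw_0x_0Q^{h-1}-h(h-1)x_0^2Q^{h-2}\partial_wQ$. Hence $N(F)=0$.
\end{proof}

A single suitable point is enough to recognize a standard form.

\begin{Proposition}
\label{prop_rankone}
Let $F$ be admissible, and let $P$ be a point of degree $h$ with leading form $\kappa\ell^h$, where $\ell$ is linear. Then one of the following holds:
\begin{itemize}
\item[(i)] $p=5$ and $F$ is standard;
\item[(ii)] $F$ vanishes on a subspace of codimension at most $3$, and $N(F)$ has codimension at most $5$.
\end{itemize}
\end{Proposition}
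\begin{proof}
Let $X$ be a complement of $P$, and let $X_1=\{x\in X:\ell(x)=1\}$. If $\ell(x)=0$, then $F(x+\lambda P)$ is constant in $\lambda$ by Lemma~\ref{lem_univariate}. So $\ell$ divides $g_1,\dots,g_h$. For $x\in X_1$ the same lemma gives
$$
  F(x+\lambda P)=\kappa(\lambda+e(x))^h+r(x),
$$
where $r$ takes at most two values. For $1\le j\le h-1$ we have $g_{h-j}=\kappa\binom hj e^j$ on $X_1$. Thus the function $e^j$ is given by a polynomial of degree at most $h+j-1$. In particular $e$ is a polynomial of some degree $D\le h$.

Assume that $D\ge3$, and let $j$ be minimal with $j(D-1)\ge h$. Then $2\le j\le h-1$ and $(j-1)(D-1)\le h-1$, so that
$$
  h+j\le jD\le 2(j-1)(D-1)+2\le p-1.
$$
The polynomial $e^j$ has degree $jD$, and this contradicts (P1). Hence $e$ is the restriction of a quadratic form $Q_0$ on $X$.

Put $Q(x+\lambda P)=\lambda\ell(x)+Q_0(x)$ and $R=F-\kappa Q^h$. The form $R$ takes at most two values on $\ell=1$. By Lemma~\ref{lem_twovalued} it is a form in $\ell$ and one further linear form $m$. Let $T=\ker\ell\cap\ker m$.

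If $Q|_T$ has rank at most $1$, its radical has codimension at most $3$ in $V$, and $F$ vanishes on it. The vectors of this radical that are orthogonal to a complement of $T$ lie in $N(F)$. This gives (ii).

Otherwise $Q$ takes every value on every coset of $T$, by (P3). Hence $R(x)+\{0,\pm\kappa\}\subseteq\{0,1,2,3\}$ for all $x$. Taking $x=0$ gives $p=5$ and $\kappa=\pm2$. It follows that $R$ only takes the values $0$ and $3$. A binary quartic form sums to zero over the six points of $\PG(1,5)$, so $R=3\ell'^4$ for a linear form $\ell'$, possibly zero. As $-2Q^2=2(2Q)^2$, we obtain (i).
\end{proof}

\section{Strong $(3\bmod5)$-arcs in $\PG(3,5)$}
\label{sec_solid}
For $v=4$ the two types with $\ell=0$ are the known arcs of cardinalities $143$ and $168$. Seven of the other eight contradict \cite[Theorem 5.3]{KLR}.

\begin{Theorem}
\label{thm_missing}
Let $\ell=x_0$ and $G=x_1x_2+x_3^2$. The seven arcs $\cK_{Q,\ell}$ in Table~\ref{tab_missing} are pairwise non-isomorphic strong $(3\bmod5)$-arcs in $\PG(3,5)$. None is lifted, and none has a plane in its support.
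\end{Theorem}

\begin{table}[htp]
\begin{center}
\begin{tabular}{llcc}
\hline
$Q$ & quadric & $(\lambda_0,\lambda_1,\lambda_2,\lambda_3)$ & $\#\cK$\\
\hline
$2G$ & cone & $(40,10,60,46)$ & 268\\
$G+x_0^2$ & hyperbolic & $(40,15,50,51)$ & 268\\
$2G+2x_0^2$ & hyperbolic & $(45,10,45,56)$ & 268\\
$x_0x_1+x_2^2-2x_3^2$ & elliptic & $(40,15,50,51)$ & 268\\
$G$ & cone & $(35,15,40,66)$ & 293\\
$x_0x_1+x_2x_3$ & hyperbolic & $(35,10,50,61)$ & 293\\
$2G+x_0^2$ & elliptic & $(35,10,50,61)$ & 293\\
\hline
\end{tabular}
\caption{Further non-lifted strong $(3\bmod 5)$-arcs in $\PG(3,5)$.}
\label{tab_missing}
\end{center}
\end{table}

\begin{proof}
By Theorem~\ref{thm_standard} and its proof, the arcs are non-lifted and of different types. The counts follow from \eqref{eq_values}. Indeed, on $\F_5^3$ the form $G$ takes the value $0$ exactly $25$ times, each of $\pm1$ exactly $30$ times, and each of $\pm2$ exactly $20$ times. The two forms containing $x_0x_1$ are equidistributed on $x_0=1$.

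The plane $H=\ker\ell$ contains $0$-points, since $Q|_H$ has rank at least $2$. Let $\pi\ne H$ be a plane without $0$-points. By \eqref{eq_values}, all zeros of $Q$ on $\pi$ lie on the line $\pi\cap H$. This is impossible for a hyperbolic quadric, whose plane sections are conics or pairs of lines. It is also impossible for the cones, since $\pi$ either contains the vertex, which is not in $H$, or meets the cone in a conic.

For an elliptic quadric, $\pi$ must be the tangent plane at a point of $H$. If $Q=x_0x_1+x_2^2-2x_3^2$, this forces $\pi=H$. If $Q=2G+x_0^2$, then $\pi\cap H$ is a tangent line of the conic $G=0$. At the other five points of this line $G=\pm1$, so they are $0$-points.
\end{proof}

The remaining type, $Q=G+2x_0^2$, contains the plane $x_1=0$ in its support. The proof in \cite[Subsection 6.1]{KLR} that no $[104,4,82]_5$-code exists uses the classification only up to cardinality $158$, so these examples do not affect it.

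\section{Strong $(3\bmod5)$-arcs in $\PG(v-1,5)$ for $v\ge6$}
\label{sec_main}
In this section $p=5$ and $F$ is admissible, that is, $F+1$ has no zeros. We first show that $F$ vanishes on a line. Then we determine $F$ from its expansion along that line.

\subsection{Existence of a line of $3$-points}
Call a point $P$ \emph{singular} if $d(P)\le2$. In this case we write
$$
  F(x+\lambda P)=A(x)\lambda^2+B(x)\lambda+F(x)
$$
with a quadratic form $A$ and a cubic form $B$. By Lemma~\ref{lem_univariate}, $A(x)=0$ implies $B(x)=0$. For $A(x)\neq0$, completing the square and using $-1/4=1$ gives
\begin{equation}
\label{eq_r}
  r(x):=F(x)+\frac{B(x)^2}{A(x)}\in
  \begin{cases}\{1,2\}&\text{if }A(x)=\pm1,\\ \{0,3\}&\text{if }A(x)=\pm2.\end{cases}
\end{equation}

\begin{Lemma}
\label{lem_aniso}
Let $P$ be singular, and let $A$ be irreducible of rank $2$. Then $F$ vanishes on a subspace of codimension at most $3$.
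\end{Lemma}
\begin{proof}
Write $V=\langle P\rangle\oplus E\oplus T$ with $\dim E=2$ and $T\subseteq\rad A$. Then $B|_T=0$. For $0\neq w\in E$, regard $B(w+y)$ as a polynomial in $y\in T$. It has degree at most $2$, and its quadratic part $q_w$ depends linearly on $w$. By \eqref{eq_r}, the polynomial $r(w+y)$ takes at most two values. Applying Lemma~\ref{lem_twovalued} and taking quartic parts, we see that
$$
  G_w=A(w)\,F|_T+q_w^2
$$
is a scalar multiple of the fourth power of a linear form.

Let $w$ run through the six points of $E$. Since $G_w$ is quadratic in $w$, any four of the $G_w$ satisfy a linear relation with all coefficients non-zero. On the other hand, the fourth powers of up to four pairwise non-proportional linear forms are linearly independent. So each non-zero $G_w$ is proportional to at least three other non-zero ones. Hence all $G_w$ are multiples of a single $m^4$.

Given $y\in T$ with $m(y)=0$, choose $w\ne0$ with $q_w(y)=0$. Then $G_w(y)=0$ gives $F(y)=0$. Since $A(y)=B(y)=0$, the form $F$ vanishes on $\langle P\rangle\oplus\ker m$.
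\end{proof}

\begin{Proposition}
\label{prop_line}
If $v\ge6$, then $F$ vanishes on a line.
\end{Proposition}
\begin{proof}
By (P2), $F$ has a zero $P$. The coefficient of $\lambda^3$ in $F(x+\lambda P)$ is a linear form vanishing at $P$. Restricting to a $5$-space through $P$ in its kernel, we may assume that $v=5$ and that $P$ is singular. Let $X$ be a complement of $P$. Suppose that $F$ vanishes on no line. Then
\begin{equation}
\label{eq_noline}
  F(x)\ne0\quad\text{for all }0\ne x\in X\text{ with }A(x)=0.
\end{equation}

\emph{Case 1: $B=Am$ for a linear form $m$.} Replacing $X$ by $\{x-\frac12m(x)P:x\in X\}$, we may assume that $B=0$ on $X$. Consider
$$
  \Psi=(F-3)\bigl((F-1)(F-2)+A^2-A^4\bigr).
$$
By \eqref{eq_r} and \eqref{eq_noline}, $\Psi$ vanishes on $X\setminus\{0\}$, while $\Psi(0)\ne0$. Since $\deg\Psi\le12<16$, this contradicts (P2).

Case 1 covers $A=0$. By (P1) it also covers products of two independent linear forms. Now let $A$ have rank $4$. Then $A=x_0x_3-zz'$, where the linear forms $z,z'$ in $x_1,x_2$ are rational or conjugate over $\F_{25}$. Substituting $x_0=1$ and $x_3=zz'$ into $B$ gives a polynomial of degree at most $3$ in each of $z$ and $z'$. In the rational case it vanishes on $\F_5^2$, so it is zero. In the conjugate case, setting $z'=z^5$ keeps the monomials distinct and gives a polynomial of degree at most $18$ that vanishes on $\F_{25}$. So it is zero again. Thus $A$ divides $B$, and Case 1 applies.

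\emph{Case 2: $A$ is irreducible of rank $2$.} Lemma~\ref{lem_aniso} gives a line on which $F$ vanishes.

\emph{Case 3: $A$ has rank $1$.} Apply Proposition~\ref{prop_rankone}. Alternative (ii) gives a line directly. In alternative (i), $F$ vanishes on a quadric of $\PG(4,5)$, and every such quadric contains a line.

\emph{Case 4: $A$ has rank $3$.} Write $X=\langle y\rangle\oplus X'$ with $y\in\rad A$. By \eqref{eq_noline}, $c=F(y)\ne0$. For $x\in X'$, every coefficient of $B(x+\mu y)$, as a polynomial in $\mu$, vanishes at the six points of the conic $A=0$. These points lie on no other conic, so $B(x+\mu y)=\alpha A(x)\mu+B(x)$ for a constant $\alpha$. For $A(x)\ne0$ it follows that
$$
  r(x+\mu y)=c\mu^4+a_3(x)\mu^3+a_2(x)\mu^2+\cdots,
$$
where $a_3$ is a linear form and $a_2$ is a quadratic form on $X'$.

By \eqref{eq_r}, this function of $\mu$ is a constant plus $\sigma\sum_{s\in S}\bigl(1-(\mu-s)^4\bigr)$ for some $S\subseteq\F_5$. Here $\sigma=1$ if $A(x)=\pm1$, and $\sigma=3$ if $A(x)=\pm2$. Comparing coefficients gives $\#S\equiv-c/\sigma$ and
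$$
  \Delta(x):=c\,a_2(x)-a_3(x)^2=\sigma^2\Bigl(\#S\sum_{s\in S}s^2-\bigl(\sum_{s\in S}s\bigr)^2\Bigr).
$$
The right-hand side is invariant under translations of $S$. So we may take $S$ to be $\{0\}$, $\{\pm s\}$, $\{0,\pm s\}$, or $\F_5^*$, and we find that $\Delta(x)=0$ if and only if $\#S\in\{1,4\}$. This means that $-c/\sigma$ is a square, which holds for exactly one of the two values of $\sigma$.

A line of $X'$ that misses the conic has three points with $A=\pm1$ and three with $A=\pm2$. Hence the quadratic form $\Delta$ has exactly three zeros on this line, which is impossible.
\end{proof}

\subsection{The classification}
By (P3) and completing the square, a non-constant polynomial of degree at most $2$ on $\F_5^n$ without zeros has the form
\begin{equation}
\label{eq_quadratic}
  \alpha(M^2\pm2),\qquad \alpha\ne0,\quad\deg M=1.
\end{equation}
We need the analogous statement for cubic polynomials.

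\begin{Lemma}
\label{lem_cubic}
Let $f$ be a polynomial of degree $3$ on $\F_5^n$ without zeros, and let $C$ be its cubic part. Then $N(f)=N(C)$, and this subspace has codimension at most $2$. For $n=2$ the following also hold.
\begin{itemize}
\item[(a)] $C$ is not the product of a linear form and an irreducible quadratic form.
\item[(b)] If $C=\ell m^2$ with independent linear forms $\ell,m$, then $f$ has degree exactly $2$ on $\ker m$.
\item[(c)] Suppose that $C$ has three distinct roots. Write $C=\gamma y_1y_2y_3$, where $y_1+y_2+y_3=0$ and the linear forms $y_i$ are rational or conjugate over $\F_{125}$. Then
$$
  f=\gamma(y_1+E_1)(y_2+E_2)(y_3+E_3)+\theta I^3,
$$
where $E_i\in\F_{125}$, $I=E_1+E_2+E_3\in\F_5^*$, and $\theta$ depends only on $\gamma,y_1,y_2,y_3$.
\end{itemize}
\end{Lemma}
\begin{proof}
First suppose that $C$ has a simple zero $y\in\F_5^n$, that is, a zero with non-zero gradient. For $x$ in a complement of $y$ we have $f(x+\lambda y)=L(x)\lambda^2+b(x)\lambda+f(x)$ with $\deg L=1$ and $\deg b\le2$. Since $f$ has no zeros, $b$ vanishes wherever $L$ does, so $L$ divides $b$. Hence $f=LM^2+g(x)$ with $M=\lambda+b/(2L)$ and $\deg g\le3$.

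On a hyperplane $L=c\ne0$ we must have $g=\pm2c$, so $g$ is constant there by Lemma~\ref{lem_twovalued}. The derivatives of $g$ along these four hyperplanes have degree at most $2$, so they vanish identically. Thus
$$
  f=LM^2+c_0+c_1L+c_2L^2+c_3L^3,\qquad c_0\ne0.
$$
In particular, $f$ and $C$ depend on the same two linear forms.

For each $c\in\{1,2\}$, comparing the values of $g$ at $L=\pm c$ shows that $(c_0+c_2c^2,\,c_1+c_3c^2)$ is $(\pm2c,0)$ or $(0,\pm2)$. The second alternative cannot hold for both $c$, because $c_0\ne0$. If the first holds for both, then $c_1=c_3=0$ and $c_2\ne0$. Otherwise $c_3=\pm1$, and $C$ is a product of three distinct rational linear forms. This proves (a) and (b).

Let $n=2$, and let $C$ have three distinct rational roots. Each root gives an affine line $y_i+E_i=0$ on which $f$ is constant. These lines meet pairwise, so $f=\gamma\prod_i(y_i+E_i)+k$ for a constant $k$. If $I=0$, the product takes every value. So $I\neq0$, and the values of the product are $0$, $I^3$, $3I^3$, and $4I^3$. This forces $k=-2\gamma I^3$, which proves (c) in this case.

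Now suppose that $C$ has no simple zero. Then $C$ has no non-trivial zero on $\F_5^n/N(C)$. Indeed, such a zero would give coordinates with $C=\lambda q(x)+c(x)$ and $q\ne0$, and any $x$ with $q(x)\ne0$ would lead to a simple zero.

For $0\neq w\in N(C)$ we have $f(x+\lambda w)=\alpha\lambda^2+b(x)\lambda+f(x)$ with $\alpha$ constant and $\deg b\le1$. If $\alpha\ne0$, then the cubic polynomial $f+b^2/\alpha$ only takes the values $\pm2\alpha$, contrary to Lemma~\ref{lem_twovalued}. So $\alpha=0$, and then $b=0$. Hence $N(f)=N(C)$. The homogenization of $f$ on $\F_5^n/N(C)$ is a cubic form without non-trivial zeros. By (P2), $N(C)$ has codimension at most $2$.

Finally, if $n=2$ and $C$ is irreducible, then $f$ defines a projective cubic curve without rational points. An absolutely irreducible cubic curve has a rational point: its singular point, or else one given by Hasse's bound. So our curve consists of three conjugate lines, and they are not concurrent. This is (c) with $\theta=0$.
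\end{proof}

Let $W$ be a subspace on which $F$ vanishes. For $x\in V$ put
$$
  f_x(y)=F(x+y)+1,\qquad y\in W.
$$
This polynomial has no zeros and has degree at most $3$. Its cubic part $C_x$ depends linearly on $x$. Let $\cC=\{C_x:x\in V\}$ and $V_0=\{x\in V:C_x=0\}$.

\begin{Lemma}
\label{lem_common}
If $\cC\ne0$ and $P\in W$ lies in $N(C)$ for all $C\in\cC$, then $P\in N(F)$. In particular, $N(F)\ne0$ if $\dim W\ge2$, $\cC\neq 0$, and every member of $\cC$ is a multiple of a cube.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem_cubic}, the cubic form $\partial_PF$ vanishes outside $V_0$. Its product with a non-zero linear form vanishing on $V_0$ is therefore zero by (P1). In the special case $\dim\cC=1$, since a sum of two non-proportional cubes depends on two linear forms.
\end{proof}

\begin{Theorem}
\label{thm_main}
Let $v\ge6$. A strong $(3\bmod5)$-arc in $\PG(v-1,5)$ is non-lifted if and only if it equals $\cK_{Q,\ell}$ with $\rad Q\cap\ker\ell=0$. There are exactly ten such arcs up to isomorphism.
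\end{Theorem}
\begin{proof}
By Theorem~\ref{thm_standard} it suffices to derive a contradiction from an admissible, non-standard form $F$ with $N(F)=0$. Since $v\ge6$, Proposition~\ref{prop_rankone} shows:
\begin{equation}
\label{eq_star}
  \text{at every singular point, the form $A$ has rank at least $2$.}
\end{equation}

\emph{Step 1: $F$ does not vanish on a line $W$ with $\cC=0$.} Otherwise all points of $W$ are singular. Write the quadratic part of $f_x$ as $\alpha y_1^2+2\beta y_1y_2+\gamma y_2^2$, where $\alpha,\beta,\gamma$ are quadratic forms in $x$. By \eqref{eq_quadratic} and (P1), $\alpha\gamma=\beta^2$. The point $(1,0)$ has $A=\alpha$, so $\alpha$ is squarefree by \eqref{eq_star}. Hence $\beta=c\alpha$ and $\gamma=c^2\alpha$ for a constant $c$. Then the point $(-c,1)$ has $A=0$, contrary to \eqref{eq_star}.

\emph{Step 2: $F$ does not vanish on a plane $W$.} Suppose that it does. By Step 1, $\cC\ne0$. By Lemma~\ref{lem_cubic}, $N(C)\ne0$ for all $C\in\cC$. By Lemma~\ref{lem_common}, there is a $C_0\in\cC$ such that $N(C_0)=\langle P\rangle$ is a point. Choose a basis $P,w_1,w_2$ of $W$, and let $\lambda$ be the first coordinate.

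For $C\in\cC$ and $s\in\F_5$, the three partial derivatives of $C_0+sC$ are linearly dependent. The corresponding $3\times3$ minors have degree at most $3$ in $s$, so they vanish identically. Their linear terms show that $\partial_PC\in\langle\partial_{w_1}C_0,\partial_{w_2}C_0\rangle$. Thus $C=\lambda q+c$ with binary forms $q,c$ in the last two coordinates. By Lemma~\ref{lem_common}, $q\ne0$ for some $C$.

For any such $C$, take $0\neq aP+w\in N(C)$ with $w\in\langle w_1,w_2\rangle$. Then $\partial_wq=0$ and $aq+\partial_wc=0$, so $w\ne0$. Let $\mu$ be a non-zero linear form vanishing at $P$ and $w$. The two equations show that $\mu^2$ divides $q$ and $c$. The forms $q$ constitute a vector space of quadratic forms of rank at most $1$, so $\mu$ can be taken to be the same for all such $C$. These $C$ span $\cC$. Hence all members of $\cC$ vanish on the line $\mu=0$, contrary to Step 1.

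\emph{Step 3: $F$ does not vanish on a line $W$.} Suppose that it does. By Step 1, $\cC\neq0$. The cubic forms divisible by a fixed irreducible quadratic form constitute a $2$-dimensional subspace of the $4$-dimensional space of binary cubic forms. It meets $\cC$ trivially by Lemma~\ref{lem_cubic}(a). So $\dim\cC\le2$ and $\dim V_0\ge4$.

Assume first that some $C_u$ has three distinct roots. For $z\in V_0$ we have $C_{u+z}=C_u$, so Lemma~\ref{lem_cubic}(c) gives
$$
  f_{u+z}=\gamma\prod_{i=1}^3\bigl(y_i+E_i(z)\bigr)+\theta I(z)^3.
$$
The part of degree $2$ in $y$ is $\gamma(E_1y_2y_3+E_2y_1y_3+E_3y_1y_2)$. The three products $y_iy_j$ are linearly independent, so the $E_i$ are polynomials of degree at most $2$ in $z$. Let $e_i$ be their quadratic parts. Then
\begin{equation}
\label{eq_e}
  \gamma(e_1y_2y_3+e_2y_1y_3+e_3y_1y_2)
\end{equation}
is the quadratic part of $f_z$, and it has rank at most $1$ by \eqref{eq_quadratic}.

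The part of $f_{u+z}$ of degree $1$ in $y$ is $\gamma(y_1E_2E_3+y_2E_1E_3+y_3E_1E_2)$, and it has degree at most $3$ in $z$. Up to scalars, $y_1+y_2+y_3=0$ is the only linear relation among the $y_i$. So (P1) gives $e_2e_3=e_1e_3=e_1e_2$. Thus at each $z$ the three $e_i$ are equal, or two of them vanish. In both cases \eqref{eq_e} has rank $2$ unless all three vanish. Therefore $\deg E_i\le1$. Since $I$ has no zeros, it is constant. Now $F(u+z)$ has degree at most $3$ in $z$, so $F$ vanishes on $V_0$. This contradicts Step 2.

Hence every member of $\cC$ has a repeated root. By Lemma~\ref{lem_common}, we can choose coordinates $\lambda,\mu$ on $W$ with $\lambda\mu^2\in\cC$. Let $C=a\lambda^3+b\lambda^2\mu+\cdots$ be in $\cC$. The discriminant of $\lambda\mu^2+sC$ has degree at most $4$ in $s$, so it vanishes identically. Its coefficient of $s$ is $-4a$, and for $a=0$ its coefficient of $s^2$ is $b^2$. So $\mu^2$ divides every member of $\cC$, and the point $P=(1,0)$ is singular.

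Let $\xi(x)$ be the coefficient of $\lambda\mu^2$ in $C_x$. By Lemma~\ref{lem_cubic}(b), the form $A$ at $P$ has no zeros on $\xi=1$. By \eqref{eq_quadratic} and \eqref{eq_star}, $A=\alpha(m^2\pm2\xi^2)$ is irreducible of rank $2$. Lemma~\ref{lem_aniso} now shows that $F$ vanishes on a subspace of dimension at least $v-3\ge3$. This contradicts Step 2.

Step 3 contradicts Proposition~\ref{prop_line}, and the proof is complete.
\end{proof}

Thus, for $v\ge6$, every strong $(3\bmod5)$-arc is standard or arises by repeated lifting from an arc in $\PG(4,5)$. By Proposition~\ref{prop_five}, the bound $v\ge6$ in Theorem~\ref{thm_main} is best possible.

\section{Strong $(3\bmod p)$-arcs for $p\ge7$}
\label{sec_primes}
We use the multiplicity version of the Schwartz--Zippel lemma \cite{DKSS}: if a non-zero polynomial of degree $D$ vanishes to order at least $k$ at every point of $\F_p^n$, then $kp\le D$. The next proof combines it with the first-order argument for spaces of matrices of bounded rank, which goes back to Flanders \cite{Fla}.

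\begin{Lemma}
\label{lem_drop}
Let $f$ be a polynomial of degree at most $d\le p-1$ on $V$, and let $W$ be a subspace of dimension $2r+1$. Suppose that for every $x\in V$ the polynomial $y\mapsto f(x+y)$ on $W$ depends on at most $r$ linear forms. Let $h\le s\le d$ with $d-s<h$. Then there is a point $P$ in $W$ such that $f(x+\lambda P)$ has degree less than $s$ in $\lambda$ for all $x$.
\end{Lemma}
\begin{proof}
Write $f(x+y)=\sum_jf_j(x;y)$ with $f_j$ homogeneous of degree $j$ in $y$. Let $M(x)$ be the matrix of the linear map $w\mapsto(\partial_wf_j(x;\cdot))_{j\ge s}$ on $W$. Its entries have degree at most $d-s<p/2$, and its rank is at most $r$ at every $x\in V$. Let $\rho$ be its generic rank. If $\rho>r$, then a non-zero minor of order $\rho$ vanishes to order at least $\rho-r$ everywhere on $V$. So $(\rho-r)p<\rho p/2$. In any case $\rho\le2r$.

Over the infinite field $k=\F_p(\tau)$, choose $x_0$ such that $M(x_0)$ has rank $\rho$, and choose $y_0\ne0$ in its kernel. Given $x\in V$, put $x(\lambda)=x_0+\lambda(x-x_0)$. The matrix $M(x(\lambda))$ has rank $\rho$ and has a minor of order $\rho$ that is a unit in $k[[\lambda]]$. So its kernel contains a vector $y(\lambda)$ over $k[[\lambda]]$ with $y(0)=y_0$. For $j\ge s$ the form $f_j(x(\lambda);\cdot)$ is invariant under translation by $y(\lambda)$. Hence
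$$
  f_j(x(\lambda);y_0)=f_j(x(\lambda);y_0-y(\lambda))\equiv0\pmod{\lambda^j}.
$$
The left-hand side has degree at most $d-j<j$ in $\lambda$, so it is zero. Setting $\lambda=1$ gives $f_j(x;y_0)=0$ for all $x\in V$ and $j\ge s$. Scale $y_0$ to have coprime coordinates in $\F_p[\tau]$, and set $\tau=0$ to obtain $P$.
\end{proof}

\begin{Theorem}
\label{thm_primes}
For every prime $p\ge7$ there is a $v_0(p)$ such that all strong $(3\bmod p)$-arcs in $\PG(v-1,p)$ with $v\ge v_0(p)$ are lifted.
\end{Theorem}
\begin{proof}
By repeated use of Chevalley's theorem, a form of given positive degree in sufficiently many variables vanishes on a subspace of any prescribed dimension.

We claim that for $d\le p-2$ there is an $r(d)$ such that every polynomial $f$ of degree at most $d$ with values in $\{0,1,2,3\}$ depends on at most $r(d)$ linear forms. For $d<h$ we can take $r(d)=0$, by Lemma~\ref{lem_univariate}. Let $d\ge h$, and pass to the quotient by $N(f)$. If its dimension is large enough, the part of $f$ of degree $d$ vanishes on a subspace $W$ of dimension $2r(d-1)+1$. Then $f$ has degree at most $d-1$ on every coset of $W$. Lemma~\ref{lem_drop} with $s=h$, together with Lemma~\ref{lem_univariate}, gives a non-zero vector in $N(f)$. This contradiction proves the claim.

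Now let $F$ be admissible, and let $v\ge6$ be so large that $F$ vanishes on a subspace of dimension $2r(p-2)+1$. Lemma~\ref{lem_drop} with $s=h+1$ gives a point $P$ with $d(P)\le h$. If $d(P)<h$, then $P\in N(F)$.

Otherwise the leading form $g$ of $P$ has degree $h$, and its values lie in $\{0,\pm1\}$ by Lemma~\ref{lem_univariate}. Apply that lemma to $g(x+\lambda y)+1$. If $g(y)=0$, it shows that $y\in N(g)$. If $g(y)\ne0$, it shows that $g$ has exactly one zero on every affine line in direction $y$. So $N(g)$ is a hyperplane, and $g=\kappa\ell^h$. Proposition~\ref{prop_rankone} now gives $N(F)\ne0$.
\end{proof}

\begin{Corollary}
\label{cor_threshold}
Let $p\ge5$ be a prime and $1\le t\le p-1$. Non-lifted strong $(t\bmod p)$-arcs exist in $\PG(v-1,p)$ for infinitely many $v$ if and only if $t\ge4$ or $(t,p)=(3,5)$.
\end{Corollary}
\begin{proof}
Existence follows from Proposition~\ref{prop_four} and Theorem~\ref{thm_standard}. For $t\le3$ the associated form is admissible, so Theorem~\ref{thm_primes} settles $p\ge7$. For $p=5$ and $t\le2$ use Theorem~\ref{thm_main}, noting that a standard form with $N(F)=0$ and $v\ge6$ takes the value $3$ by Theorem~\ref{thm_standard}.
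\end{proof}

The proof of Theorem~\ref{thm_primes} gives a very large value of $v_0(p)$. Proposition~\ref{prop_five} shows that $v_0(p)\ge6$. We leave open whether $v_0(p)=6$ suffices for all $p\ge7$.

\end{document}
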